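\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\DeclareMathOperator{\sech}{sech}
\newcommand{\N}{\mathbb N}

\begin{document}

\title[A short proof of Sun's congruences]
{A short proof of Sun's congruences related to central binomial coefficients}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 11B65; Secondary 05A10, 11A07, 11B68}

\begin{abstract}
Z.-W. Sun found $p$-adic analogues of the arcsine series for $\pi/2$ and
$\pi/3$. They include
\[
\sum_{p/2<k<p}\frac{\binom{2k}k}{(2k+1)4^k}\equiv
3\sum_{p/2<k<p}\frac{\binom{2k}k}{(2k+1)16^k}\equiv pE_{p-3}\pmod{p^2}
\]
for primes $p>3$, with $E_{p-3}$ an Euler number. We give a short and
self-contained proof of his whole theorem. The two sums reduce to two values
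of one polynomial, and the Cayley--Hamilton theorem shows that modulo $p$ this
polynomial gives the $(p-3)$rd derivative of $\sech t$, the generating function
of the Euler numbers. No computer-assisted identity and no congruence for
harmonic sums is needed.
\end{abstract}

\maketitle

\section{Introduction}

The Taylor series of $\arcsin x$, evaluated at $x=1$ and $x=1/2$, gives
\[
\sum_{k=0}^\infty\frac{\binom{2k}k}{(2k+1)4^k}=\frac\pi2
\quad\text{and}\quad
\sum_{k=0}^\infty\frac{\binom{2k}k}{(2k+1)16^k}=\frac\pi3.
\]
The main theorem of Z.-W. Sun \cite{Su1} provides $p$-adic analogues of these
two formulas. The purpose of this paper is to prove that theorem more simply.

For an odd prime $p$ we write $q_p(2)=(2^{p-1}-1)/p$. Congruences modulo powers
of $p$ are taken in the ring of rational numbers with denominators prime to $p$,
and congruences between polynomials are meant coefficientwise.
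Put $\N=\{0,1,2,\ldots\}$. The Euler numbers are given by
\[
\sech t=\frac1{\cosh t}=\sum_{m=0}^\infty E_m\frac{t^m}{m!}.
\]
Multiplying by $\cosh t$ yields the recursion that defines them in \cite{Su1}.

Here is Sun's theorem, with its original numbering.

\begin{theorem}[Sun \cite{Su1}]
Let $p$ be an odd prime.

{\rm (i)} The following congruences hold, and the last two are equivalent:
\begin{align}
\sum_{k=0}^{(p-3)/2}\frac{\binom{2k}k}{(2k+1)4^k}
 &\equiv(-1)^{(p+1)/2}q_p(2)\pmod{p^2},\label{1.1}\\
\sum_{p/2<k<p}\frac{\binom{2k}k}{(2k+1)4^k}
 &\equiv pE_{p-3}\pmod{p^2},\label{1.2}\\
\sum_{k=1}^{(p-1)/2}\frac{4^k}{(2k-1)\binom{2k}k}
 &\equiv E_{p-3}+(-1)^{(p-1)/2}-1\pmod p.\label{1.3}
\end{align}

{\rm (ii)} For $p>3$ the following congruences hold, and again the last two are
equivalent:
\begin{align}
\sum_{k=0}^{(p-3)/2}\frac{\binom{2k}k}{(2k+1)16^k}
 &\equiv0\pmod{p^2},\label{1.4}\\
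\sum_{p/2<k<p}\frac{\binom{2k}k}{(2k+1)16^k}
 &\equiv\frac p3E_{p-3}\pmod{p^2},\label{1.5}\\
\sum_{k=1}^{(p-1)/2}\frac{16^k}{k(2k-1)\binom{2k}k}
 &\equiv\frac83E_{p-3}\pmod p.\label{1.6}
\end{align}
\end{theorem}

\begin{remark}
Sun obtained \eqref{1.1} and \eqref{1.4} quickly from Chebyshev polynomials and
an observation of Z.-H. Sun. They were refined to higher powers of $p$ by
Kh.~Hessami Pilehrood, T.~Hessami Pilehrood and R.~Tauraso \cite{HHT}. For these
two congruences we use the same idea as these authors.

The difficulty lies in the four congruences containing $E_{p-3}$. Their proof in
\cite{Su1} starts from an identity established by Zeilberger's algorithm. It
then uses two more binomial identities to rearrange two double sums, one for
each part of the theorem. It ends with E.~Lehmer's congruence \cite{L} for
$\sum_{0<k<p/4}1/k^2$ and a congruence for $\sum_{0<k<p/6}(-1)^k/k^2$ derived
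from Euler polynomials. Another route goes through \cite[(1.3) and (1.4)]{Su2}
(see Remark 4.1 below). The proof given there needs identities of Staver and
Ap\'ery, a third identity, a congruence of Sun and Tauraso, and again Lehmer's
congruence. For related sums over $0<k<p$, S.~Mattarei and Tauraso \cite{MT}
obtained polynomial congruences involving finite polylogarithms.
\end{remark}

We replace these tools by one polynomial congruence. Define a linear operator
$L$ on polynomials by
\begin{equation}\label{1.7}
Lx^m=m^2x^m-m(m+1)x^{m+2}\qquad(m\in\N).
\end{equation}
Since $(\sech^mt)''=m^2\sech^mt-m(m+1)\sech^{m+2}t$, this is just $d^2/dt^2$
written in the variable $x=\sech t$. For $r\in\N$ put $S_r(x)=L^rx$. Then $S_r$
is an odd polynomial of degree $2r+1$ with integer coefficients, and
\begin{equation}\label{1.8}
\frac{d^{2r}}{dt^{2r}}\sech t=S_r(\sech t)
\end{equation}
for all complex $t$ with $\cosh t\ne0$. For example, $S_1(x)=x-2x^3$ and
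$S_2(x)=x-20x^3+24x^5$.

\begin{theorem}
For every odd prime $p$,
\begin{equation}\label{1.9}
\sum_{k=0}^{(p-3)/2}\frac{4^kx^{2k+1}}{(2k+1)^2\binom{2k}k}
\equiv S_{(p-3)/2}(x)\pmod p.
\end{equation}
\end{theorem}

\begin{remark}
The case $x=1$ will give \eqref{1.2} and \eqref{1.3}, and the case $x=2$ will
give \eqref{1.5} and \eqref{1.6}. Polynomials expressing the derivatives of the
tangent and the secant are classical (see \cite{H}). The idea of reducing their
recursion modulo $p$ and finding a period by linear algebra goes back at least
to D.~E. Knuth and T.~J. Buckholtz \cite{KB}. We are not aware of an earlier
appearance of \eqref{1.9}, or of this approach to Theorem 1.1.
\end{remark}

Section 2 proves three elementary lemmas. We establish Theorem 1.2 in Section 3
and deduce Theorem 1.1 in Section 4.

\section{Some lemmas}

From now on we write
\begin{equation}\label{2.1}
a_k=\frac{4^k}{\binom{2k}k}=\prod_{j=1}^k\frac{2j}{2j-1}\qquad(k\in\N).
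\end{equation}

\begin{lemma}
Let $m=2n+1$ with $n\in\N$. Then
$\sin m\theta=\sum_{k=0}^nc_k\sin^{2k+1}\theta$, where
\begin{equation}\label{2.2}
c_k=\frac m{(2k+1)!}\prod_{j=1}^k\bigl((2j-1)^2-m^2\bigr).
\end{equation}
Moreover, $c_n=(-4)^n$.
\end{lemma}

\begin{proof}
Put $s=\sin\theta$. De Moivre's formula
\[
\sin m\theta=\sum_{j=0}^n(-1)^j\binom m{2j+1}s^{2j+1}(1-s^2)^{n-j}
\]
gives an expansion of the stated form, with $c_0=m$ and
$c_n=(-1)^n2^{m-1}=(-4)^n$. Differentiate it twice with respect to $\theta$,
using $(s^l)''=l(l-1)s^{l-2}-l^2s^l$. Comparing the coefficients of $s^{2k-1}$,
we get
\[
-m^2c_{k-1}=(2k+1)2k\,c_k-(2k-1)^2c_{k-1}\qquad(1\le k\le n),
\]
and \eqref{2.2} follows by induction on $k$.
\end{proof}

\begin{lemma}
For all $r\in\N$,
\begin{equation}\label{2.3}
S_r(1)=E_{2r}\quad\text{and}\quad S_r(2)=\frac{1+3^{2r+1}}2E_{2r}.
\end{equation}
\end{lemma}

\begin{proof}
The first formula is \eqref{1.8} at $t=0$. Let $u=\cosh t$. The two numbers
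$\cosh(t\pm\pi i/3)$ have sum $u$ and product $u^2-3/4$. Hence
\begin{align*}
\sech\Bigl(t+\frac{\pi i}3\Bigr)+\sech\Bigl(t-\frac{\pi i}3\Bigr)
&=\frac{4u}{4u^2-3}=\frac1u+\frac3{4u^3-3u}\\
&=\sech t+3\sech3t.
\end{align*}
Differentiate $2r$ times and put $t=0$. As $\sech(\pm\pi i/3)=2$, the second
formula follows from \eqref{1.8}.
\end{proof}

\begin{lemma}
Let $p$ be an odd prime and let $1\le k\le(p-1)/2$. Then
\begin{equation}\label{2.4}
\frac1{a_{p-k}}\equiv-\frac{p\,a_{k-1}}{2k-1}\pmod{p^2}.
\end{equation}
\end{lemma}

\begin{proof}
By Fermat's little theorem,
\[
\frac1{a_{p-1}}=\frac1{4^{p-1}}\binom{2p-2}{p-1}
=\frac p{4^{p-1}(p-1)}\prod_{j=1}^{p-2}\frac{p+j}j\equiv-p\pmod{p^2}.
\]
So \eqref{2.1} gives
\[
\frac1{a_{p-k}}=\frac1{a_{p-1}}\prod_{j=1}^{k-1}\frac{2p-2j}{2p-2j-1}
\equiv-p\prod_{j=1}^{k-1}\frac{2j}{2j+1}\pmod{p^2},
\]
and the last product equals $a_{k-1}/(2k-1)$.
\end{proof}

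\begin{remark}
None of these lemmas is new. Lemma 2.1 is Newton's multiple-angle formula, an
equivalent form of which is used in \cite{HHT}. The value of $S_r(2)$ is a form
of the known evaluation of the Euler polynomial $E_{2r}(x)$ at $x=1/6$, which is
quoted in \cite[Section 2]{Su1}. Lemma 2.3 appears, in other notation, in
\cite[Section 3]{Su1} and \cite[Lemma 2.1]{Su2}.
\end{remark}

\section{Proof of Theorem 1.2}

\begin{proof}[Proof of Theorem 1.2]
Write $p=2n+1$, and let $W(x)$ be the left-hand side of \eqref{1.9}. By
\eqref{2.1},
\begin{equation}\label{3.1}
W(x)=\sum_{k=1}^n\frac{a_{k-1}}{(2k-1)^2}\,x^{2k-1}
=\sum_{k=1}^n\frac{a_k}{2k(2k-1)}\,x^{2k-1}.
\end{equation}
The denominators of $a_0,\ldots,a_n$ and of the coefficients of $W$ are prime to
$p$. When we apply \eqref{1.7}, the sum telescopes:
\begin{equation}\label{3.2}
LW=\sum_{k=1}^n\bigl(a_{k-1}x^{2k-1}-a_kx^{2k+1}\bigr)=x-a_nx^p.
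\end{equation}

Let $V$ be the $n$-dimensional subspace of $\mathbb F_p[x]/(x^p)$ with basis
$x,x^3,\ldots,x^{p-2}$. By \eqref{1.7}, $L$ acts on $V$ by a triangular matrix
with diagonal entries $1^2,3^2,\ldots,(p-2)^2$. These $n$ entries are distinct
in $\mathbb F_p$, because $(2k-1)^2-(2j-1)^2=4(k-j)(k+j-1)$ is prime to $p$ for
$1\le j<k\le n$. By Fermat's little theorem each of them is a root of $X^n-1$.
Thus the characteristic polynomial of $L$ on $V$ is $X^n-1$, and by the
Cayley--Hamilton theorem $L^n$ is the identity on $V$.

In $V$, equation \eqref{3.2} reads $LW=x$. Therefore
\[
W=L^nW=L^{n-1}x=S_{n-1}\quad\text{in }V.
\]
Both $W$ and $S_{n-1}$ have degree less than $p$, so this is \eqref{1.9}.
\end{proof}

\section{Proof of Theorem 1.1}

\begin{proof}[Proof of Theorem 1.1]
Write $p=2n+1$, and let $W$ be as in \eqref{3.1}.

(a) Lemma 2.1 with $m=p$ gives
\begin{equation}\label{4.1}
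\sum_{k=0}^{n-1}\frac{c_k}p\sin^{2k+1}\theta
=\frac{\sin p\theta-(-4)^n\sin^p\theta}p.
\end{equation}
For $k<n$ we have $p\nmid(2k+1)!$, so by \eqref{2.2}
\[
\frac{c_k}p\equiv\frac1{(2k+1)!}\prod_{j=1}^k(2j-1)^2
=\frac{\binom{2k}k}{(2k+1)4^k}\pmod{p^2}.
\]
At $\theta=\pi/2$ the right-hand side of \eqref{4.1} equals
$(-1)^n(1-2^{p-1})/p$, which proves \eqref{1.1}. If $p>3$, then
$p\equiv1,5,7,11\pmod{12}$, and in each case $\sin(p\pi/6)=(-1)^n/2$. The
right-hand side of \eqref{4.1} thus vanishes at $\theta=\pi/6$, which proves
\eqref{1.4}.

(b) We express the other four sums through $W$. For $x\in\{1,2\}$, Lemma 2.3 and
Fermat's little theorem give
\begin{align*}
\sum_{p/2<k<p}\frac{\binom{2k}k}{(2k+1)(4x^2)^k}
&=\sum_{k=1}^n\frac{x^{2k-2p}}{(2p-2k+1)a_{p-k}}\\
&\equiv p\sum_{k=1}^n\frac{a_{k-1}x^{2k-2}}{(2k-1)^2}
=\frac{p\,W(x)}x\pmod{p^2}.
\end{align*}
Next, by the second form of \eqref{3.1} and the relation $a_k/(2k)=a_k-a_{k-1}$,
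\begin{align*}
\sum_{k=1}^n\frac{4^k}{(2k-1)\binom{2k}k}
&=W(1)+\sum_{k=1}^n\frac{a_k}{2k}=W(1)+a_n-1,\\
\sum_{k=1}^n\frac{16^k}{k(2k-1)\binom{2k}k}&=4W(2).
\end{align*}
Here $a_n=2^{p-1}/\binom{p-1}n\equiv(-1)^n\pmod p$. Consequently each of
\eqref{1.2} and \eqref{1.3} is equivalent to
\begin{equation}\label{4.2}
W(1)\equiv E_{p-3}\pmod p,
\end{equation}
and for $p>3$ each of \eqref{1.5} and \eqref{1.6} is equivalent to
\begin{equation}\label{4.3}
W(2)\equiv\frac23E_{p-3}\pmod p.
\end{equation}

(c) By Theorem 1.2 and Lemma 2.2 with $r=(p-3)/2$,
\[
W(1)\equiv E_{p-3}\quad\text{and}\quad
W(2)\equiv\frac{1+3^{p-2}}2E_{p-3}\pmod p.
\]
The first congruence is \eqref{4.2}. For $p>3$ we have
$3^{p-2}\equiv1/3\pmod p$, so the second is \eqref{4.3}. This proves all six
congruences and both equivalences.
\end{proof}

\begin{remark}
For $0\le k\le n$ we have $1/a_k=(-1)^k\binom{-1/2}k\equiv(-1)^k\binom nk\pmod p$,
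and hence $a_{n-k}\equiv(-1)^na_k\pmod p$. Replacing $k$ by $n-k$ in the sum in
\eqref{1.9}, we find
\[
\frac{W(x)}x\equiv\frac{(-1)^n}4\sum_{k=1}^n\frac{(4/x^2)^k}{k^2\binom{2k}k}
\pmod p\qquad(x=1,2).
\]
So for $p=2n+1>3$, \eqref{4.2} and \eqref{4.3} are equivalent to
\[
\sum_{k=1}^n\frac{4^k}{k^2\binom{2k}k}\equiv(-1)^n4E_{p-3}
\quad\text{and}\quad
\sum_{k=1}^n\frac1{k^2\binom{2k}k}\equiv(-1)^n\frac43E_{p-3}\pmod p,
\]
respectively. These are (1.4) and (1.3) of \cite{Su2}, which therefore receive
a short proof as well.
\end{remark}

\begin{thebibliography}{HHT}

\bibitem[HHT]{HHT} Kh. Hessami Pilehrood, T. Hessami Pilehrood and R. Tauraso,
\emph{Congruences concerning Jacobi polynomials and Ap\'ery-like formulae},
Int. J. Number Theory \textbf{8} (2012), 1789--1811; arXiv:1110.5308.

\bibitem[H]{H} M. E. Hoffman,
\emph{Derivative polynomials for tangent and secant},
Amer. Math. Monthly \textbf{102} (1995), 23--30.

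\bibitem[KB]{KB} D. E. Knuth and T. J. Buckholtz,
\emph{Computation of tangent, Euler, and Bernoulli numbers},
Math. Comp. \textbf{21} (1967), 663--688.

\bibitem[L]{L} E. Lehmer,
\emph{On congruences involving Bernoulli numbers and the quotients of Fermat and
Wilson}, Ann. of Math. \textbf{39} (1938), 350--360.

\bibitem[MT]{MT} S. Mattarei and R. Tauraso,
\emph{Congruences for central binomial sums and finite polylogarithms},
J. Number Theory \textbf{133} (2013), 131--157; arXiv:1012.1308.

\bibitem[Su1]{Su1} Z.-W. Sun,
\emph{On congruences related to central binomial coefficients},
J. Number Theory \textbf{131} (2011), 2219--2238; arXiv:0911.2415.

\bibitem[Su2]{Su2} Z.-W. Sun,
\emph{Super congruences and Euler numbers},
Sci. China Math. \textbf{54} (2011), 2509--2535; arXiv:1001.4453.

\end{thebibliography}

\end{document}
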